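\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{The Price of Projective Policies in\\ Almost-Bayesian Quadratic Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we ask how much a sender (Alice) loses by using linear signals when her cost is quadratic, the prior is isotropic, and the estimate of the receiver (Bob) is only known to lie near the Bayesian one. Massicot and Langbort introduced this model and proved that, when Bob's error lies in an ellipsoid, disclosing a suitable orthogonal projection of the state costs at most twice the optimum. We lower this factor to $1.44$, and we show that in no dimension can it be lowered below $4/3$. Our policy is a lottery over projections, computed by one semidefinite program from Alice's quadratic form alone. The same lottery works for every isotropic prior and every compact set of errors.

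In dimension one, the best factor is exactly $4/3$. For games with diagonal data in any dimension, we find a policy that is optimal among all policies, and we show that the best factor for projections is at most $1.335$, yet strictly larger than $4/3$. The exact factor for general games remains open.
\end{abstract}

\begin{IEEEkeywords}
Bayesian persuasion, Game theory, Semidefinite programming, Uncertain systems
\end{IEEEkeywords}

\section{Introduction}

In the Bayesian persuasion model of Kamenica \& Gentzkow \cite{KG}, an informed sender, Alice, commits to a way of disclosing information to a receiver, Bob, whose action determines her cost. The quadratic version of the model is one of the few that can be solved in many dimensions. Tamura \cite{Tamura} observed that Alice's cost then depends only on the covariance of Bob's estimate, and that under a Gaussian prior she does best by disclosing an orthogonal projection of the state. This conclusion extends to isotropic and elliptical priors \cite{ML,MS}, while other priors call for relaxations \cite{SB}.

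These results need Bob to be exactly Bayesian. Several works weaken that assumption by letting him distort his beliefs \cite{dCZ}, respond only approximately \cite{CL}, or respond with noise \cite{FHT}. The present article builds on the model of Massicot \& Langbort \cite{ML}, in which Bob's estimate may lie anywhere in an ellipsoid centered at the Bayesian estimate and Alice prepares for the worst. Projections are then no longer optimal. The main theorem of \cite{ML}, its Theorem~4, states that two particular projections, given by a Bayesian and by a pessimistic program, cost at most twice the optimum. Its Theorem~5 gives a ratio between $5/3$ and $2$, about $1.72$ for Gaussian priors, for a comparison among projections only. A companion article \cite{MLscalar}, which we know through its description in \cite{ML}, solves the scalar case. We know of no later improvement of the factor $2$.

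We prove that the factor can be lowered to $1.44$, against all policies and in every dimension, and that it cannot be lowered below $4/3$. A new policy is needed for this, since both policies of \cite{ML} can be off by a factor arbitrarily close to $2$. Ours does not depend on the prior or on the set of errors, which need not be an ellipsoid. It is natural to guess that the true factor is $4/3$. We prove this in dimension one, prove it to within $0.002$ for diagonal games, and disprove it in large dimension.

From \cite{ML} we take the model, the example of Section~\ref{sec:ex}, the idea of a radius threshold, and a formula for the worst error in an ellipsoid. We also use two standard techniques: rounding at a random threshold, familiar from approximation algorithms \cite{WS}, and certifying a policy by a concave minorant of the cost, as in the duality theory of persuasion \cite{DM,DK}.

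Section~\ref{sec:ex} works out an example that gives the lower bound $4/3$. Section~\ref{sec:problem} states the general problem. Section~\ref{sec:lottery} constructs the lottery and presents the main theorem. Section~\ref{sec:diag} is devoted to diagonal games, and Section~\ref{sec:conclusion} discusses what is left open. The remaining proofs are in the appendices.

\section{A worked example}
\label{sec:ex}

\subsection{A game in which projections lose a third}

Consider the game that opens \cite{ML}. The state $x\in\mathbb R^n$ is centered with covariance $I_n$. Alice's message $y$ induces the Bayesian estimate $\hat x=\E[x\mid y]$, of covariance $\Sigma$. Bob's actual estimate $\tilde x$ lies within distance $\epsilon$ of $\hat x$, and Alice loses $\|\tilde x-kx\|^2$, where $k>1$. Given $y$, her worst expected loss is
\[
k^2\,\E[\|x-\hat x\|^2\mid y]+\big((k-1)\|\hat x\|+\epsilon\big)^2 .
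\]
Choose $\epsilon=(k-1)\sqrt n$, and let $w=k^2/(k-1)^2$, which can take any value above $1$. In units of $\epsilon^2$, her cost is
\begin{equation}\label{eq:ex}
J=1+w-(w-1)\frac{\Tr\Sigma}{n}+\frac{2\,\E\|\hat x\|}{\sqrt n}.
\end{equation}

For $p\in(0,1)$, let $\nu_p$ be the law of $x=R\theta$, where $\theta$ is uniform on the sphere of radius $\sqrt n$ and $R$ is independent of $\theta$, with
\[
\mathbb P(R=1/2)=1-p,\qquad \mathbb P(R=R_p)=p,\qquad R_p^2=\frac{3+p}{4p}.
\]
This prior has covariance $I_n$. Moreover $\E R\ge1/2$ and $pR_p\le\sqrt p$.

\begin{prop}\label{prop:lower}
With $w=2$ and prior $\nu_p$, every orthogonal projection $y=Px$ costs at least $3$, while some policy costs at most $9/4+2\sqrt p$.
\end{prop}

Indeed, $y=Px$ gives $\hat x=Px$ and $\Sigma=P$. Since $\|P\theta\|\ge\|P\theta\|^2/\sqrt n$, the last term of \eqref{eq:ex} is at least $2\,\E R\,\Tr P/n\ge\Tr P/n$, so $J\ge3$. On the other hand, Alice may send $x$ when $R=R_p$ and $0$ otherwise. Then $\Tr\Sigma/n=pR_p^2\ge3/4$, and the last term equals $2pR_p$. As $p$ vanishes, the ratio of the two bounds tends to $4/3$.

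\subsection{The known policies can lose a factor of two}

Let $n=1$. Silence costs $1+w$ and full disclosure costs $2+2\E|x|$. The Bayesian program of \cite{ML} ignores Bob's error, so it discloses $x$ for every $w>1$. If $x=\pm1$ and $w$ decreases to $1$, it pays $4$ while the cost of silence tends to $2$.

The pessimistic program of \cite{ML} replaces $\E|\hat x|$ by $\sqrt\Sigma$ in \eqref{eq:ex}, so it stays silent for every $w<3$. If $w$ increases to $3$ and $\E|x|$ vanishes, which is compatible with unit variance, its cost tends to $4$ while that of full disclosure tends to $2$. The factor $2$ is therefore exact for both policies.

\subsection{Discussion}

The two programs fail in opposite directions, which suggests that Alice should hedge. To see how, suppose that an optimal policy leaves a fraction $1-t$ of the variance unexplained along some direction. If Alice aims at a factor $\rho$, she can afford to mute this direction with probability $\rho(1-t)$. When she does disclose it, Bob's estimate is within mean square distance $1-t$ of the optimal one, so his error cannot hurt her much more. In dimension one this argument gives $4/3$. In higher dimension, the optimal policy may use one direction to offset another, and the optimal covariance is unknown. Section~\ref{sec:lottery} deals with both difficulties.

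\section{The general problem}
\label{sec:problem}

\subsection{Almost-Bayesian quadratic persuasion}

The state $x\in\mathbb R^n$ has covariance $I_n$ and an isotropic law, that is, a law invariant under all orthogonal maps. We may thus write $x=R\theta$, with $R=\|x\|/\sqrt n$, $\E R^2=1$, and $\theta$ independent of $R$ and uniform on the sphere of radius $\sqrt n$. A policy $\sigma$ is any conditional law of a message $y$ given $x$. The estimate $\hat x=\E[x\mid y]$ satisfies
\[
\E\hat x=0,\qquad \E[\hat x\hat x^\top]=\E[x\hat x^\top]=\Sigma\in\mathcal S\triangleq\{\Sigma:\ 0\preceq\Sigma\preceq I_n\}.
\]
Bob's action is affine in his estimate $\tilde x$, and Alice's loss is quadratic and non-negative. As in \cite[Lemma 4]{ML}, we write this loss as
\[
v(x,\tilde x)=\left(\begin{bmatrix}x\\ \tilde x\end{bmatrix}-l\right)^{\!\top} Q\left(\begin{bmatrix}x\\ \tilde x\end{bmatrix}-l\right)+r,\qquad Q\succeq0,\quad r\ge0 .
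\]
Alice's \emph{hypothesis} is a non-empty compact set $\mathcal K\subset\mathbb R^n$ that contains Bob's error $\tilde x-\hat x$. It is \emph{ellipsoidal} if $\mathcal K=C\mathcal B$ for some matrix $C$, where $\mathcal B$ is the closed unit ball. Alice's cost and its optimal value are
\[
J(\sigma)=\E\Big[\max_{\eta\in\mathcal K}\ \E[v(x,\hat x+\eta)\mid y]\Big],\qquad J^*=\inf_\sigma J(\sigma).
\]

The \emph{projective policy} of an orthogonal projection matrix $P$ sends $y=Px$, and we denote its cost by $J(P)$. The reflection $2P-I_n$ preserves both the prior and the message, so $\hat x=Px$ and $\Sigma=P$.

\begin{defi}
The price of projective policies, $\rho_n$, is the supremum of $\min_PJ(P)/J^*$ over all games in dimension $n$ with an isotropic prior, an ellipsoidal hypothesis and $J^*>0$.
\end{defi}

Theorem 4 of \cite{ML} gives $\rho_n\le2$, and Proposition~\ref{prop:lower} gives $\rho_n\ge4/3$.

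\subsection{Rewriting the cost}

Factor $Q=[A\ \ B]^\top[A\ \ B]$, where $A$ and $B$ have $n$ columns, and let
\[
L=A+B,\qquad W=A^\top A=Q_{11},\qquad N=L^\top L=Q_{11}+Q_{12}+Q_{21}+Q_{22}.
\]
Let $s$ be the radius of the smallest ball containing $B\mathcal K$.

\begin{lemma}\label{lem:rewrite}
There are a constant $c\ge0$ and a convex, $2s$-Lipschitz function $h\ge s^2$ such that, for every policy,
\begin{equation}\label{eq:cost}
J(\sigma)=c+\Tr\big(W(I_n-\Sigma)\big)+\Tr(N\Sigma)+\E\,h(L\hat x).
\end{equation}
If $\mathcal K=C\mathcal B$ and $l=0$, then $c=r$ and $h(z)=\max_{u\in\mathcal B}\big(2z^\top BCu+\|BCu\|^2\big)$.
\end{lemma}

Thus $W$ prices the variance that Alice hides, $N$ prices the variance that she discloses, and $h$ prices Bob's error. The next section uses nothing about $h$ beyond the three properties in the lemma.

\section{Approximating Alice's program by a lottery}
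\label{sec:lottery}

\subsection{Comparing a lottery with an arbitrary policy}

A \emph{lottery} draws a projection $P$ independently of $x$ and sends $(P,Px)$. Its cost is the average of $J(P)$. For $X\in\mathcal S$, the \emph{spectral lottery of $X$} draws a uniform threshold in $(0,1)$, and takes for $I_n-P$ the projection on the eigenspaces of $X$ whose eigenvalues exceed the threshold. It uses at most $n+1$ projections, and the mean of $I_n-P$ is $X$.

The next lemma bounds the penalty of a spectral lottery by that of any other policy, up to a term that is affine in the covariance of that policy.

\begin{lemma}\label{lem:compare}
Let $X\in\mathcal S$ and let $Z,U$ be $n\times n$ matrices with $\left[\begin{smallmatrix}U&Z\\ Z^\top&X\end{smallmatrix}\right]\succeq0$. Let $\kappa\in[0,1]$ and $\omega>0$. If $P$ is drawn from the spectral lottery of $X$, then for every policy, with estimate $\hat x$ and covariance $\Sigma$,
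\[
\E\,h(LPx)\le\E\,h(L\hat x)+\omega s^2+\frac1\omega\,\Phi_\kappa(X,Z,U;\Sigma),
\]
where
\[
\Phi_\kappa(X,Z,U;\Sigma)=\Tr\Big(N\big(I_n-X+U-2\kappa(I_n-X+Z)\Sigma+\kappa^2\Sigma\big)\Big).
\]
\end{lemma}

The matrix $Z$ accounts for the muted directions, which may be added back in any linear way before the comparison is made. The factor $\kappa$ shrinks the estimate of the other policy. Small values of $\kappa$ suit lotteries that mute most directions, and large values suit those that mute few.

\subsection{The Rounding Program}

We mix three spectral lotteries, with the following weights $\pi_j$ and parameters $\kappa_j,w_j$:
\[
\begin{array}{c|ccc}
j&1&2&3\\ \hline
\pi_j&0.25&0.30&0.45\\
\kappa_j&0.42&0.65&0.90\\
w_j&3/5&5/6&4/3
\end{array}
\]
They satisfy $\sum_j\pi_j=\sum_j\pi_jw_j=1$. Let $\Xi$ be the compact convex set of all $\xi=(X_j,Z_j,U_j)_{j=1}^3$, with $X_j$ and $U_j$ symmetric, such that
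\[
X_j\preceq I_n,\qquad U_j\preceq I_n,\qquad \begin{bmatrix}U_j&Z_j\\ Z_j^\top&X_j\end{bmatrix}\succeq0 .
\]
The policy $\sigma_\xi$ draws $j$ with probability $\pi_j$ and plays the spectral lottery of $X_j$. Define
\begin{align*}
\mathcal G(\xi,\Sigma)={}&\sum_{j=1}^3\pi_j\left[\Tr(WX_j)+\Tr\big(N(I_n-X_j)\big)+\frac{\Phi_{\kappa_j}(X_j,Z_j,U_j;\Sigma)}{0.44\,w_j}\right]\\
&-1.44\Big[\Tr\big(W(I_n-\Sigma)\big)+\Tr(N\Sigma)\Big].
\end{align*}
The \emph{Rounding Program} is
\begin{equation}\label{eq:RP}\tag{RP}
\min_{\xi\in\Xi}\ \max_{\Sigma\in\mathcal S}\ \mathcal G(\xi,\Sigma).
\end{equation}

This is a semidefinite program with a fixed number of blocks, of order at most $2n$. Indeed, $\mathcal G=g(\xi)+\Tr(G(\xi)\Sigma)$ with $g$ and $G$ affine and $G$ symmetric, and the inner maximum equals $g(\xi)+\min\{\Tr V:\ V\succeq0,\ V\succeq G(\xi)\}$. Its only data are $W$ and $N$.

\begin{thm}\label{thm:main}
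The value of \eqref{eq:RP} is non-positive. If $\xi$ solves \eqref{eq:RP}, then
\[
J(\sigma_\xi)\le1.44\,J^*
\]
simultaneously for all isotropic priors, all compact hypotheses $\mathcal K$, all $l$ and all $r\ge0$. In each of these games, one of the at most $3(n+1)$ projections used by $\sigma_\xi$ therefore costs at most $1.44\,J^*$. In particular, for every $n$,
\[
4/3\le\rho_n\le1.44 .
\]
\end{thm}

Alice thus needs to know neither the law of $\|x\|$ nor how far Bob is from being Bayesian. She also need not solve \eqref{eq:RP} exactly: the proof shows that any $\xi\in\Xi$ with objective value $\delta$ satisfies $J(\sigma_\xi)\le1.44\,J^*+\delta$.

\subsection{The unidimensional case}

When $n=1$, no direction can offset another, and the lower bound is attained.

\begin{thm}\label{thm:scalar}
When $n=1$, for every compact hypothesis, the better of silence and full disclosure costs at most $\frac43J^*$. Hence $\rho_1=4/3$.
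\end{thm}

\section{Analysis of diagonal games}
\label{sec:diag}

\begin{defi}
A game is diagonal if $l=0$, $\mathcal K=C\mathcal B$, and the matrices $Q_{11},Q_{12},Q_{22},C$ are diagonal.
\end{defi}

By isotropy, what follows also applies when these matrices are diagonal in any common orthonormal basis. The game of Section~\ref{sec:ex} is diagonal.

\subsection{An optimal policy}

Let $\gamma_i=C_{ii}^2(Q_{22})_{ii}$ and $a_i=C_{ii}^2(Q_{21}+Q_{22})_{ii}^2$, so that $s^2=\max_i\gamma_i$. For $S\subset\{1,\dots,n\}$, let $P_S$ be the projection on the coordinates in $S$, and set
\[
\Psi_S(x)=\sum_{i\notin S}W_{ii}x_i^2+\sum_{i\in S}N_{ii}x_i^2+h(LP_Sx).
\]
The sets
\[
S_\lambda=\Big\{i:\ N_{ii}+\frac{a_i}{\lambda-\gamma_i}<W_{ii}\Big\},\qquad\lambda>s^2,
\]
grow with $\lambda$. They therefore form a chain $\mathcal C$ of at most $n+1$ sets.

\begin{thm}\label{thm:exact}
In a diagonal game,
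\[
J^*=r+\E\min_{S\in\mathcal C}\Psi_S(x).
\]
An optimal policy sends $(S(x),P_{S(x)}x)$, where $S(x)$ is the smallest $S\in\mathcal C$ that minimizes $\Psi_S(x)$.
\end{thm}

This policy does not depend on the prior. In the game of Section~\ref{sec:ex}, it discloses $x$ when $\|x\|>2\epsilon(k-1)/(2k-1)$ and stays silent otherwise. Radius thresholds were shown in \cite{ML} to beat linear policies in this game when $\epsilon$ is large. We now see that one of them is optimal, in every dimension.

\subsection{The price of projections}

Knowing the optimum, we can bound the price of projections more closely. Let $\mathbf 1$ be the vector of ones, and let
\[
\alpha=\E R\in(0,1],\qquad\vartheta=\E\min\{x_1^2,\ |x_1|/\alpha\}\in(0,1].
\]

\begin{thm}\label{thm:diag}
In a diagonal game, let $S\in\mathcal C$ minimize $\E\,\Psi_S(R\mathbf 1)$. Then
\[
J(P_S)\le\frac{1+\alpha}{1+\alpha\vartheta}\,J^*\le1.335\,J^* .
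\]
If the prior is Gaussian, then $J(P_S)\le1.19\,J^*$.
\end{thm}

Together with Proposition~\ref{prop:lower}, this places the price of projections in diagonal games between $4/3$ and $1.335$. The remaining gap is not entirely an artifact of the proof.

\begin{thm}\label{thm:strict}
We have $\liminf_{n\to\infty}\rho_n>4/3$, even if only diagonal games are considered.
\end{thm}

The proof adds to the game of Proposition~\ref{prop:lower} one weakly weighted coordinate, which Alice discloses only when it is unusually large. The excess over $4/3$ obtained in this way is minute, but it rules out $4/3$ as the general answer.

\section{Conclusion}
\label{sec:conclusion}

Restricting Alice to projections can cost her a third more than the optimum, and it never costs her more than $44\%$ more. The upper bound is achieved by a lottery that depends only on her quadratic form, and it holds for arbitrary compact sets of errors.

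We have not determined $\rho_n$ for $n\ge2$, and a gap of $8\%$ separates our two general bounds. Lemma~\ref{lem:compare} sees the optimal policy only through second moments, whereas the proof of Theorem~\ref{thm:diag} uses the exact optimum and the fact that all coordinates share one radius. We do not know whether the bound $1.335$ holds for all games.

\appendices

\section{The lottery}

Throughout the appendices, $I=I_n$ and $t^+=\max\{t,0\}$.

\subsection{Rewriting and comparing costs}

\begin{proof}[Proof of Lemma~\ref{lem:rewrite}]
Let $z_0$ be the center of the smallest ball containing $B\mathcal K$. Put $\mathcal E=B\mathcal K-z_0$ and $b=z_0-[A\ \ B]\,l$. Then
\[
v(x,\hat x+\eta)=r+\|A(x-\hat x)+(L\hat x+b)+(B\eta-z_0)\|^2 .
\]
As $\E[x-\hat x\mid y]=0$, we obtain
\[
J(\sigma)=r+\Tr\big(W(I-\Sigma)\big)+\E\big[\|L\hat x+b\|^2+h_0(L\hat x+b)\big],
\qquad h_0(z)=\max_{\zeta\in\mathcal E}\big(2z^\top\zeta+\|\zeta\|^2\big).
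\]
This is \eqref{eq:cost} with $c=r+\|b\|^2$ and $h(z)=h_0(z+b)$. The function $h_0$ is convex and $2s$-Lipschitz, and $h_0(0)=s^2$.

No ball of radius less than $s$ contains $\mathcal E$, so $\|z\|^2+h_0(z)\ge s^2$ for all $z$. For $t\in(0,1)$, convexity then gives
\[
s^2-t^2\|z\|^2\le h_0(tz)\le(1-t)s^2+th_0(z).
\]
Hence $h_0(z)\ge s^2-t\|z\|^2$, and letting $t$ vanish yields $h_0\ge s^2$. Finally, if $\mathcal K=C\mathcal B$ and $l=0$, then $z_0=b=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $Y=ZX^\dagger$, where $X^\dagger$ is the pseudo-inverse. Since the block matrix is positive semidefinite, $YX=Z$ and $YXY^\top\preceq U$.

Fix a projection $P$ and let $T=P+Y(I-P)$. Isotropy gives $\E[Tx\mid Px]=Px$. By Jensen's inequality and then the Lipschitz property,
\[
\E\,h(LPx)\le\E\,h(LTx)\le\E\,h(\kappa L\hat x)+2s\,\E\|L(Tx-\kappa\hat x)\| .
\]
Since $\E\hat x=0$, we have $h(0)\le\E\,h(L\hat x)$, and convexity gives $\E\,h(\kappa L\hat x)\le\E\,h(L\hat x)$. The last term above is at most $\omega s^2+\omega^{-1}\E\|L(Tx-\kappa\hat x)\|^2$, where
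\[
\E\|L(Tx-\kappa\hat x)\|^2=\Tr\big(N(TT^\top-2\kappa T\Sigma+\kappa^2\Sigma)\big).
\]
Both $T$ and $TT^\top=P+Y(I-P)Y^\top$ are affine in $P$. Under the spectral lottery, their means are $I-X+Z$ and $I-X+YXY^\top\preceq I-X+U$. Averaging over $P$ and using $N\succeq0$ concludes the proof.
\end{proof}

\subsection{A scalar inequality}

Let $(\tau_1,\tau_2,\tau_3)=(1.19,\,0.89,\,0.44)$ and, for $t\in[0,1]$, let
\[
f_j(t)=\min\{\pi_j,\ (1.44\,t-\tau_j)^+\}.
\]
The intervals $[\tau_j,\tau_j+\pi_j]$ tile $[0.44,1.44]$, so
\[
f(t)\triangleq\sum_jf_j(t)=(1.44\,t-0.44)^+ .
\]

\begin{lemma}\label{lem:cubic}
For all $t\in[0,1]$,
\[
F(t)\triangleq\sum_{j=1}^3\frac{f_j(t)(1-\kappa_jt)^2+\pi_j\kappa_j^2\,t(1-t)}{w_j}\le0.44\min\{0.44,\ 1.44\,t\}.
\]
\end{lemma}

\begin{proof}
We have $\sum_j\pi_j\kappa_j^2/w_j=0.498975$, and we replace this coefficient by $1/2$, which can only increase $F$. For $t\le11/36$ all $f_j$ vanish, so $F(t)\le t/2\le0.44\cdot1.44\,t$.

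For $t\ge11/36$ we must show that $F(t)\le0.1936$. On the intervals $[\frac{11}{36},\frac{89}{144}]$, $[\frac{89}{144},\frac{119}{144}]$ and $[\frac{119}{144},1]$, the increased function equals, respectively,
\begin{align*}
F_3(t)&=-0.33+2.174\,t-2.7113\,t^2+0.8748\,t^3,\\
F_2(t)&=-0.7305+3.0089\,t-2.924255\,t^2+0.73008\,t^3,\\
F_1(t)&=-\tfrac{1543}{1200}+3.4905\,t-2.440385\,t^2+0.42336\,t^3 .
\end{align*}
Each cubic has a negative second derivative on $[0,1]$, so it lies below its tangents there. Direct evaluation gives
\[
\begin{array}{c|ccc}
&t_0&\text{value at }t_0&|\text{slope at }t_0|\\ \hline
F_3&0.545&<0.1912&<0.0019\\
F_2&0.696&<0.1933&<0.0007\\
F_1&0.950&<0.1907&<0.0001
\end{array}
\]
Each interval lies within distance $1/4$ of its point $t_0$. On their intervals, the three cubics are thus below $0.1917$, $0.1935$ and $0.1908$.
\end{proof}

\subsection{The approximation theorems}

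\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the value of \eqref{eq:RP}. The function $\mathcal G$ is affine in each argument, and both domains are compact and convex. By the minimax theorem, it suffices to find, for each $\Sigma\in\mathcal S$, some $\xi\in\Xi$ with $\mathcal G(\xi,\Sigma)\le0$. Applying scalar functions to the eigenvalues of $\Sigma$, we set
\[
X_j=I-f_j(\Sigma)/\pi_j,\qquad Z_j=\kappa_j\Sigma X_j,\qquad U_j=\kappa_j^2\Sigma^2X_j .
\]
These matrices commute, $X_j$ and $U_j$ lie in $\mathcal S$, and the block matrix equals $[\kappa_j\Sigma\ \ I]^\top X_j[\kappa_j\Sigma\ \ I]\succeq0$. Hence $\xi\in\Xi$.

For real numbers $\chi,\kappa,t$,
\[
1-\chi+\kappa^2t^2\chi-2\kappa(1-\chi+\kappa t\chi)t+\kappa^2t=(1-\chi)(1-\kappa t)^2+\kappa^2t(1-t).
\]
Using this identity with $1-\chi=f_j(t)/\pi_j$ at each eigenvalue $t$ of $\Sigma$, we get
\[
\mathcal G(\xi,\Sigma)=\Tr\big(W\varphi_1(\Sigma)\big)+\Tr\big(N\varphi_2(\Sigma)\big),
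\]
where
\[
\varphi_1(t)=1-f(t)-1.44(1-t),\qquad\varphi_2(t)=f(t)-1.44\,t+\frac{F(t)}{0.44}.
\]
We have $\varphi_1\le0$ because $f(t)\ge1.44\,t-0.44$. We have $\varphi_2\le0$ by Lemma~\ref{lem:cubic}, because $1.44\,t-f(t)=\min\{0.44,1.44\,t\}$. Since $W,N\succeq0$, it follows that $\mathcal G(\xi,\Sigma)\le0$. Note that $W$ and $N$ need not commute with $\Sigma$.

Now take any $\xi\in\Xi$, any isotropic prior, any $\mathcal K,l,r$, and any policy $\sigma$, with estimate $\hat x$ and covariance $\Sigma$. Apply Lemma~\ref{lem:compare} to the $j$-th lottery with $\kappa=\kappa_j$ and $\omega=0.44\,w_j$, and average with the weights $\pi_j$. By \eqref{eq:cost} and $\sum_j\pi_jw_j=1$,
\begin{align*}
J(\sigma_\xi)&\le c+\E\,h(L\hat x)+0.44\,s^2+1.44\big[\Tr(W(I-\Sigma))+\Tr(N\Sigma)\big]+\mathcal G(\xi,\Sigma)\\
&\le1.44\,J(\sigma)+\mathcal G(\xi,\Sigma),
\end{align*}
where the second line uses $c\ge0$ and $h\ge s^2$. If $\xi$ solves \eqref{eq:RP}, the last term is non-positive, and we take the infimum over $\sigma$. Finally, $J(\sigma_\xi)$ is an average of the costs of at most $3(n+1)$ projections, and $\rho_n\ge4/3$ by Proposition~\ref{prop:lower}.
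\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $\sigma$ be a policy whose estimate has variance $t$. Jensen's inequality and the Lipschitz property give
\[
h(0)\le\E\,h(L\hat x),\qquad\E\,h(Lx)\le\E\,h(L\hat x)+2s\sqrt{N(1-t)} .
\]
The lottery that discloses $x$ with probability $\pi=(4t-1)^+/3$ therefore costs at most
\[
c+W(1-\pi)+N\pi+\E\,h(L\hat x)+2s\sqrt N\,\pi\sqrt{1-t}.
\]
Here $1-\pi\le\frac43(1-t)$, so the cost is at most $\frac43J(\sigma)$ if $\pi=0$.

If $\pi>0$, put $u=\sqrt{1-t}$. Then $\pi u=u-\frac43u^3\le\frac13$, so the last term is at most $(s^2+N)/3$. Since $\pi+\frac13=\frac43t$ and $h\ge s^2$, the cost is again at most $\frac43J(\sigma)$. One of the two projections does at least as well as the lottery. Proposition~\ref{prop:lower} gives the matching lower bound.
\end{proof}

\section{Diagonal games}

\subsection{The optimal policy}

We use the following consequence of the S-lemma, proved in \cite[Appendix B]{ML}. If $\Gamma\succeq0$ has largest eigenvalue $\bar\lambda$, then for every vector $z$,
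\[
\max_{u\in\mathcal B}\big(u^\top\Gamma u+2z^\top u\big)=\inf_{\lambda>\bar\lambda}\big(\lambda+z^\top(\lambda I-\Gamma)^{-1}z\big).
\]
In a diagonal game, taking $\Gamma=C^\top Q_{22}C$ and $z=C^\top(Q_{21}+Q_{22})P_Sx$ yields
\begin{equation}\label{eq:PsiS}
\Psi_S(x)=\inf_{\lambda>s^2}\Big[\lambda+\sum_{i\notin S}W_{ii}x_i^2+\sum_{i\in S}\Big(N_{ii}+\frac{a_i}{\lambda-\gamma_i}\Big)x_i^2\Big].
\end{equation}
For fixed $\lambda$, the bracket is smallest at $S=S_\lambda$. Therefore
\begin{equation}\label{eq:Psi}
\Psi(x)\triangleq\min_S\Psi_S(x)=\min_{S\in\mathcal C}\Psi_S(x)=\inf_{\lambda>s^2}\Big[\lambda+\sum_i\mu_i(\lambda)x_i^2\Big],
\end{equation}
where $\mu_i(\lambda)=\min\{W_{ii},\,N_{ii}+a_i/(\lambda-\gamma_i)\}$ is non-negative, bounded and non-increasing.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\mu_i\le W_{ii}$, formula \eqref{eq:Psi} shows that $m\mapsto\Psi(m)-m^\top Wm$ is an infimum of concave functions, hence concave. For any policy, \eqref{eq:cost} and Jensen's inequality give
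\begin{align*}
J(\sigma)&=r+\Tr W+\E\big[\Psi_{\{1,\dots,n\}}(\hat x)-\hat x^\top W\hat x\big]\\
&\ge r+\Tr W+\E\big[\Psi(\hat x)-\hat x^\top W\hat x\big]\\
&\ge r+\Tr W+\E\big[\Psi(x)-x^\top Wx\big]=r+\E\,\Psi(x).
\end{align*}
By \eqref{eq:PsiS}, $S(x)$ depends only on $|x_1|,\dots,|x_n|$. Changing the signs of the undisclosed coordinates thus preserves both the prior and the message, so the proposed policy has $\hat x=P_{S(x)}x$. By \eqref{eq:cost}, it costs $r+\E\,\Psi_{S(x)}(x)=r+\E\,\Psi(x)$.
\end{proof}

\subsection{A moment inequality}

A standard Gaussian vector $g$ can be written $\chi\theta$, with $\chi\ge0$ independent of $\theta$ and $\E\chi^2=1$. Comparing moments gives
\begin{equation}\label{eq:moments}
\E|\theta_1|\ge\sqrt{2/\pi}>0.79,\qquad\E\theta_1^4\le3,\qquad\E\theta_1^8\le105 .
\end{equation}

\begin{lemma}\label{lem:moment}
For every isotropic prior, $1+\alpha\le1.335\,(1+\alpha\vartheta)$.
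\end{lemma}

\begin{proof}
Let $M(T)=\E\min\{\theta_1^2,T|\theta_1|\}$, a non-decreasing function. We first show that, for all $T\ge0$,
\begin{equation}\label{eq:M}
M(T)\ge0.99\big(1-(1-0.3T)^2\big).
\end{equation}
For $u\ge0$ and $T>0$, we have
\[
\min\{u^2,Tu\}\ge Tu-\frac{T^2}{4},\qquad(u^2-Tu)^+\le\min\Big\{\frac{4}{27}\frac{u^4}{T^2},\ \frac{6^6}{7^7}\frac{u^8}{T^6}\Big\}.
\]
With \eqref{eq:moments}, this gives $M(T)\ge0.79\,T-T^2/4$ and $1-M(T)\le\min\{4/(9T^2),\,6/T^6\}$. We distinguish four ranges.
\begin{itemize}
\item If $T\le1.2$, then $0.79\,T-0.25\,T^2\ge0.594\,T-0.0891\,T^2$, which is the right side of \eqref{eq:M}.
\item If $1.2\le T\le2.3$, then $T(1-0.3T)\ge0.71$, so $4/(9T^2)\le0.99(1-0.3T)^2$.
\item If $2.3\le T\le3$, then $T^3(1-0.3T)\ge2.7$, so $6/T^6\le0.99(1-0.3T)^2$.
\item If $T\ge3$, then $6/T^6<0.01$.
\end{itemize}
In the two middle ranges, the products are log-concave, so it is enough to check the endpoints. This proves \eqref{eq:M}.

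Let $\beta=\min\{\alpha,\,0.3/\alpha\}$. For $R>0$, monotonicity and \eqref{eq:M} give
\[
R^2M\Big(\frac1{\alpha R}\Big)\ge R^2M\Big(\frac{\beta}{0.3R}\Big)\ge0.99\,(2\beta R-\beta^2).
\]
The left side equals $\E[\min\{x_1^2,|x_1|/\alpha\}\mid R]$, and the same lower bound on this conditional expectation is trivial when $R=0$. Hence $\vartheta\ge0.99\,(2\alpha\beta-\beta^2)$.

If $\alpha^2\le0.3$, then $\alpha\vartheta\ge0.99\,\alpha^3$, and
\[
1.335\,(1+0.99\,\alpha^3)-1-\alpha\ge0.335-\frac{2}{3\sqrt{3.96495}}>0 ,
\]
by minimizing the cubic over $\alpha\ge0$. If $\alpha^2\ge0.3$, then $\alpha\vartheta\ge0.99\,(0.6\,\alpha-0.09/\alpha)$. This bound is concave in $\alpha$, so it suffices to check the endpoints. At $\alpha^2=0.3$ it coincides with the previous bound, and at $\alpha=1$ we have $1.335\cdot1.5049>2$.
\end{proof}

\subsection{The price of projections}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
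Let $q=\sum_i\min\{W_{ii},N_{ii}\}$ and $c_0=r+s^2+q$. For $t\ge0$, define
\[
k_S(t)=\Psi_S(t\mathbf 1)-s^2-qt^2,\qquad V=\min_{S\in\mathcal C}\E\,k_S(R).
\]

\emph{Step 1: the cost of the projection.} By \eqref{eq:PsiS}, $\Psi_S$ is concave in $(x_1^2,\dots,x_n^2)$, and $\E[x_i^2\mid R]=R^2$. For the set $S$ in the statement, it follows that
\[
J(P_S)=r+\E\,\Psi_S(x)\le r+\E\,\Psi_S(R\mathbf 1)=c_0+V.
\]

\emph{Step 2: the shape of $k_S$.} Let $q_S=\sum_{i\notin S}W_{ii}+\sum_{i\in S}N_{ii}\ge q$. We have $k_S(0)=0$. For $t>0$, substituting $\lambda=s^2+t\zeta$ in \eqref{eq:PsiS} gives
\begin{equation}\label{eq:shape}
\frac{k_S(t)}{t}=(q_S-q)t+\inf_{\zeta>0}\Big[\zeta+\sum_{i\in S}\frac{a_it}{t\zeta+s^2-\gamma_i}\Big].
\end{equation}
This function of $t$ is non-negative and concave on $(0,\infty)$, so its supporting lines have non-negative slope and intercept. For each $t>0$, there are thus $b_1,b_2\ge0$ such that $k_S(u)\le b_1u+b_2u^2$ for all $u\ge0$, with equality at $u=t$. For $S\in\mathcal C$, taking expectations at $u=R$ gives $V\le b_1\alpha+b_2$, and therefore
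\begin{equation}\label{eq:kS}
k_S(t)=b_1t+b_2t^2\ge V\min\{t^2,\ t/\alpha\}.
\end{equation}

The set $S_\infty=\{i:N_{ii}<W_{ii}\}$ belongs to $\mathcal C$ and has $q_{S_\infty}=q$. Since $Q_{21}+Q_{22}=B^\top L$, the Cauchy--Schwarz inequality gives $a_i\le\gamma_iN_{ii}\le s^2N_{ii}$. By \eqref{eq:shape},
\[
\frac{k_{S_\infty}(t)}{t}\le2\Big(\sum_{i\in S_\infty}a_i\Big)^{1/2}\le2s\sqrt q\le c_0 ,
\]
so $V\le\alpha c_0$.

\emph{Step 3: a lower bound on the optimum.} Fix $\delta>0$. By \eqref{eq:Psi}, there is a measurable $\Lambda=\Lambda(x)>s^2$ such that
\[
\Lambda+\sum_i\mu_i(\Lambda)x_i^2\le\Psi(x)+\delta .
\]
Let $\Lambda^*$ and $t^*$ be non-decreasing functions of a single uniform variable, distributed as $\Lambda$ and $|x_1|$ respectively. All the $|x_i|$ have the law of $t^*$, and each $\mu_i$ is non-increasing. By the Hardy--Littlewood rearrangement inequality \cite{HLP}, the expected product of two non-negative variables with given laws is smallest when they are oppositely ordered. Hence $\E[\mu_i(\Lambda)x_i^2]\ge\E[\mu_i(\Lambda^*)(t^*)^2]$ for every $i$, and
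\[
\E\,\Psi(x)+\delta\ge\E\Big[\Lambda^*+(t^*)^2\sum_i\mu_i(\Lambda^*)\Big]\ge\E\,\Psi(|x_1|\mathbf 1).
\]
Letting $\delta$ vanish, and using Theorem~\ref{thm:exact} and \eqref{eq:kS},
\[
J^*\ge c_0+\E\min_{S\in\mathcal C}k_S(|x_1|)\ge c_0+\vartheta V .
\]

\emph{Step 4: conclusion.} Since $\vartheta\le1$ and $V\le\alpha c_0$, we have $(c_0+V)(1+\alpha\vartheta)\le(1+\alpha)(c_0+\vartheta V)$. With Steps 1 and 3, this proves the first inequality of the theorem. Lemma~\ref{lem:moment} gives the second.

For a Gaussian prior, $\alpha\le1$ gives $\vartheta\ge\E\min\{x_1^2,|x_1|\}=\mathbb P(|x_1|\le1)>0.682$. The ratio is then at most $(1+\alpha)/(1+0.682\,\alpha)\le2/1.682<1.19$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\delta=\E(g_1^2/8-|g_1|)^+$, where $g_1$ is a standard Gaussian variable, so that $0<\delta\le1/8$. Define
\[
L=\diag\big(\delta,\,n^{-1/2},\dots,n^{-1/2}\big),\qquad
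\Delta=\diag\Big(\frac\delta2,\ \frac{1-\delta/2}{n},\dots,\frac{1-\delta/2}{n}\Big).
\]
Take $A=-(L^2+\Delta)^{1/2}$, $B=L-A$, $C=B^{-1}$, $l=0$, $r=0$, and the prior $\nu_p$ of Section~\ref{sec:ex} with $p=1/n$. This game is diagonal, with $W=N+\Delta$ and $h(z)=1+2\|z\|$. As $n$ grows, $\Tr\Delta\to1$ and $\Tr W\to2+\delta^2$. Uniformly over policies,
\begin{equation}\label{eq:perturbed}
J(\sigma)=3+\delta^2-\Tr(\Delta\Sigma)+2\,\E\|L\hat x\|+o(1).
\end{equation}

\emph{Projective policies.} Fix $P$ and let $\tau=\frac1n\sum_{i\ge2}P_{ii}\in[0,1]$, so that $\Tr(\Delta P)=\frac\delta2P_{11}+(1-\frac\delta2)\tau$. Since $\E R\ge1/2$, and since $LP$ and $PL$ have the same singular values,
\[
2\,\E\|LPx\|\ge\E\|PL\theta\| .
\]
Write $L\theta=\delta\theta_1e_1+\theta'/\sqrt n$, where $\theta'=\theta-\theta_1e_1$. Each term is centered given the other, so Jensen's inequality lets us drop either one. Dropping the second and using \eqref{eq:moments} gives
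\[
\E\|PL\theta\|\ge\tfrac34\delta\sqrt{P_{11}}\ge\tfrac34\delta P_{11}.
\]

Next, $\|P\theta'\|^2/n=\theta^\top H\theta$ for a matrix $0\preceq H\preceq I/n$ of trace $\tau$. The identity $\E(\theta^\top H\theta)^2=\frac n{n+2}\big(\tau^2+2\Tr(H^2)\big)$ shows that this variable has variance at most $2/n$. Dropping the first term thus gives
\[
\E\|PL\theta\|\ge\sqrt\tau-\E|\theta^\top H\theta-\tau|^{1/2}\ge\sqrt\tau-(2/n)^{1/4}.
\]

We claim that $\max\{\frac34\delta P_{11},\sqrt\tau\}\ge\Tr(\Delta P)$. If $\sqrt\tau\ge\delta$, this follows from
\[
\sqrt\tau-\tfrac\delta2-\big(1-\tfrac\delta2\big)\tau=(1-\sqrt\tau)\Big(\big(1-\tfrac\delta2\big)\sqrt\tau-\tfrac\delta2\Big)\ge0 .
\]
If $\sqrt\tau<\delta$, the maximum is at least $\frac23\cdot\frac34\delta P_{11}+\frac13\sqrt\tau\ge\frac\delta2P_{11}+\tau$. The claim follows, and by \eqref{eq:perturbed}, every projective policy costs at least $3+\delta^2-o(1)$, uniformly in $P$.

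\emph{A better policy.} Alice sends $x$ if $R=R_p$. She sends $x_1e_1$ if $R=1/2$ and $|\theta_1|>8$. Otherwise she sends $0$. The norm of the message tells the three cases apart, and by symmetry $\hat x$ equals the message. The first case contributes
\[
-pR_p^2\Tr\Delta+2pR_p\,\E\|L\theta\|\longrightarrow-\tfrac34
\]
to $-\Tr(\Delta\Sigma)+2\E\|L\hat x\|$. The second contributes
\[
-(1-p)\,\delta\,\E\big(\theta_1^2/8-|\theta_1|\big)^+\longrightarrow-\delta^2 ,
\]
because $\theta_1$ converges in law to $g_1$ and has a bounded fourth moment. By \eqref{eq:perturbed}, $\limsup_nJ^*\le9/4$. As $J^*\ge1$, we conclude that
\[
\liminf_{n\to\infty}\rho_n\ge\frac{3+\delta^2}{9/4}>\frac43 .\qedhere
\]
\end{proof}

\end{document}
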